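\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cob}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Contact invariants and cobordisms]{Ozsv\'ath--Szab\'o invariants and cobordisms to overtwisted contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ozsv\'ath--Szab\'o invariant vanishes for overtwisted contact structures, and Ghiggini discovered that it vanishes for some tight ones as well. In this article we characterise its vanishing over $\Z/2\Z$. The invariant of a closed contact $3$--manifold $Y$ is zero if and only if, for some contact manifold $Z$ with non-zero invariant, $Y\#Z$ is strongly symplectically cobordant to an overtwisted manifold. It follows that no criterion for tightness which is preserved by connected sums and strong cobordisms can improve on the Ozsv\'ath--Szab\'o invariant. The proof rests on a duality between an open book and its mirror image.
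\end{abstract}

\maketitle

\section{Introduction}

The contact invariant $c(\xi)\in\widehat{HF}(-Y)$ of Ozsv\'ath and Szab\'o \cite{OS} is zero when $(Y,\xi)$ is overtwisted, so its non-vanishing is a criterion for tightness. Ghiggini \cite{Gh} showed that this criterion covers every strongly symplectically fillable contact structure, and found the first tight contact structures which escape it. This raised the problem of understanding what the vanishing of $c(\xi)$ says about $\xi$. As in \cite{Gh}, we use untwisted coefficients in $\F=\Z/2\Z$. Contact manifolds are connected and cooriented.

Several geometric causes of vanishing are now known. Ghiggini's examples have Giroux torsion, which always kills the invariant \cite{GHV}. Massot \cite{Ma} found examples without Giroux torsion, and Wendl \cite{We1} introduced the more general notion of planar torsion. Write $X\cob X'$ if there is a connected strong symplectic cobordism with concave boundary $X$ and convex boundary $X'$. Extending work of Gay \cite{Ga}, Wendl \cite{We2} proved that a manifold $X$ with planar torsion satisfies $X\cob X'$ for some overtwisted $X'$. These results start from a geometric hypothesis. We go in the other direction, and construct a cobordism from the sole hypothesis $c(\xi)=0$.

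More precisely, let $(\Sigma,\phi)$ be an open book adapted to $(Y,\xi)$, with connected binding and pages of genus $g\geq1$. The mirror open book $(\Sigma,\phi^{-1})$ defines a contact structure on $-Y$. Perform a half Lutz twist along its binding, and call $B^*$ the transverse core of the Lutz tube. We will sum a Legendrian approximation of $B^*$ with a certain cable of the figure eight knot in an overtwisted $S^3$, and call $D(\phi)$ the exterior of the resulting knot. For the identity monodromy we obtain a compact contact manifold
$$T_g=D(\mathrm{id})$$
which depends only on $g$. Our main result says that, up to connected sum and Legendrian surgery, these manifolds account for every instance of vanishing.

\begin{theorem}\label{main}
For a closed contact $3$--manifold $(Y,\xi)$ the following are equivalent.
\begin{enumerate}
\item $c(\xi)=0$.
\item There is a closed contact manifold $(Z,\zeta)$ with $c(\zeta)\neq0$ such that Legendrian surgery on some link in $(Y,\xi)\#(Z,\zeta)$ gives a manifold containing one of the $T_g$.
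\item There is a closed contact manifold $(Z,\zeta)$ with $c(\zeta)\neq0$ such that $(Y,\xi)\#(Z,\zeta)\cob X$ for some overtwisted $X$.
\end{enumerate}
\end{theorem}

Call a class of closed tight contact $3$--manifolds \emph{stable} if it is closed under connected sum, and contains $X'$ whenever it contains $X$ and $X\cob X'$. The strongly fillable manifolds form the smallest stable class containing the standard $S^3$. Theorem \ref{main} places the Ozsv\'ath--Szab\'o invariant at the opposite extreme: the manifolds with non-zero invariant form a \emph{maximal} stable class (Corollary \ref{maximal}).

The manifold $Z$ depends on $Y$, and we do not claim that it can be omitted. It is obtained by closing up $D(\phi)$, and the non-vanishing of its invariant comes from the following duality.

\begin{theorem}\label{duality}
Let $(\Sigma,\phi)$ be as above. The following are equivalent.
\begin{enumerate}
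\item $c(\xi)=0$.
\item The transverse invariant $\LL(B^*)\in HFK^-(Y,B^*)$ is non-zero.
\item The sutured contact invariant of $D(\phi)$ is non-zero.
\end{enumerate}
\end{theorem}

Cavallo and Matkovi\v c \cite{CM1} observed that half Giroux torsion need not kill the invariants of a Legendrian knot, and Min and Varvarezos \cite{MV} found closed manifolds with separating half Giroux torsion and non-zero contact invariant. Theorem \ref{duality} determines exactly when the transverse invariant of a binding survives a half Lutz twist.

The new content of Theorem \ref{main} is that (1) implies (2) and (3). The implication from (3) to (1) is a short deduction from the known theorem below, in which $c^+(\xi)$ is the image of $c(\xi)$ in $HF^+(-Y)$.

\begin{theorem}\label{known}
(\cite{Ec}, together with \cite{Ta,CGH}.) If $(Y,\xi)\cob X$ and $X$ is overtwisted, then $c^+(\xi)=0$.
\end{theorem}

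Echeverria proves this for the contact invariant in monopole Floer homology, which corresponds to $c^+$ by work of Taubes and of Colin, Ghiggini and Honda. The statement goes back to Hutchings; see the introduction of \cite{We2}.

\section{Contact invariants in Heegaard--Floer theory}

\subsection{Sutured Floer homology}

A compact contact manifold $(M,\xi)$ with convex boundary and dividing set $\Gamma$ has an invariant $EH(\xi)\in SFH(-M,-\Gamma)$, defined by Honda, Kazez and Mati\'c \cite{HKM1}. It is zero if $\xi$ is overtwisted, and for the complement of a Darboux ball in a closed manifold it is $c(\xi)$. Attaching a contact collar to $\partial M$ induces a \emph{gluing map} between sutured Floer homology groups \cite{HKM2}. This map takes contact invariants to contact invariants and depends only on the isotopy class of the collar relative to its boundary. Stacking collars corresponds to composing maps.

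Let $M$ be the exterior of an oriented knot $K\subset Y$ with a Seifert surface. Let $\lambda$ and $\mu$ be the longitude and the meridian. We say that $\lambda+n\mu$ has slope $n$ and that $\mu$ has slope $\infty$. Let $\Gamma_n$ be a pair of sutures of slope $n$, and put
$$V_n=V_n(M)=SFH(-M,-\Gamma_n).$$
In particular $V_\infty=\widehat{HFK}(-Y,K)$. When necessary we identify $\Gamma_n$ with $-\Gamma_n$ by an isotopy of the torus. Evaluating relative $Spin^c$--structures on the Seifert surface gives the \emph{Alexander grading} of $V_n$, and gluing maps are homogeneous for it. We call \emph{extremal} the non-zero summands of highest and of lowest degree.

We recall three facts from \cite{Ho}. There are two basic slices between slopes which are adjacent in the Farey graph, and they are distinguished by a sign. In a stack of two basic slices with slopes $(n+1,n,n-1)$ the signs can be exchanged without changing the isotopy class. A stack with slopes $(n+1,n,\infty)$ or $(\infty,n+1,n)$ is a basic slice if the two signs agree, and is overtwisted otherwise.

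The two basic slices with slopes $(n,n-1)$ correspond to the stabilisations $S_\pm$ of a Legendrian knot, and they induce maps
$$\sigma_\pm:V_n\to V_{n-1}.$$
Let $\iota_n:V_\infty\to V_n$ be induced by the basic slice whose union with the slice of $\sigma_+:V_n\to V_{n-1}$ is overtwisted. Let $\pi_n:V_n\to V_\infty$ be induced by the one whose union with the slice of $\sigma_+:V_{n+1}\to V_n$ is overtwisted. Honda's bypass triangle takes the following form.

\begin{theorem}\label{triangle}
(See \cite{EVZ}, and \cite{LS} for the comparison of the gluing maps.) For every $n\in\Z$ the sequence
$$V_\infty\xrightarrow{\ \iota_n\ }V_n\xrightarrow{\ \sigma_+\ }V_{n-1}\xrightarrow{\ \pi_{n-1}\ }V_\infty$$
is exact.
\end{theorem}

\begin{lemma}\label{relations}
We have $\sigma_+\sigma_-=\sigma_-\sigma_+$, $\ \sigma_-\iota_n=\iota_{n-1}$ and $\pi_{n-1}\sigma_-=\pi_n$.
\end{lemma}

\begin{proof}
The first identity is the exchange of signs. The stack which induces $\sigma_-\iota_n$ is a basic slice with slopes $(\infty,n-1)$. If we add the slice of $\sigma_+$ and exchange the last two signs, the result contains the overtwisted stack which induces $\sigma_+\iota_n$. This property characterises the slice of $\iota_{n-1}$. The third identity is proved in the same way.
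\end{proof}

Reversing the orientation of $M$ dualises the Floer complex and changes slope $n$ into slope $-n$. We obtain a perfect pairing
$$\langle\ ,\ \rangle:V_n(M)\otimes V_{-n}(-M)\to\F$$
for which extremal summands are dual to extremal summands. Juh\'asz and Zemke proved that turning a sutured cobordism around transposes the induced map. A stack of stabilisation slices of a single sign, turned around, is again such a stack. Their theorem therefore specialises as follows.

\begin{theorem}\label{transpose}
(\cite{JZ}.) The transpose of either of the maps $\sigma_\pm^j:V_{n+j}(M)\to V_n(M)$ is one of the maps $\sigma_\pm^j:V_{-n}(-M)\to V_{-n-j}(-M)$.
\end{theorem}

\subsection{Invariants of Legendrian knots}

The group $HFK^-(-Y,K)$ is a finitely generated graded $\F[U]$--module, in which $U$ lowers the Alexander degree by one. Hence it is a direct sum of cyclic modules with homogeneous generators. The exact sequence
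$$HFK^-(s+1)\xrightarrow{\ U\ }HFK^-(s)\to\widehat{HFK}(s)\to HFK^-(s+1)\xrightarrow{\ U\ }HFK^-(s)$$
gives the next lemma at once.

\begin{lemma}\label{order}
If $HFK^-(-Y,K)$ has a summand $\F[U]/U^b$ generated in degree $a$, then $\widehat{HFK}(-Y,K)$ is non-zero in degrees $a$ and $a-b$. In particular, if $\widehat{HFK}(-Y,K)$ is supported in $[-g,g]$, then $U^{2g}$ annihilates the torsion submodule of $HFK^-(-Y,K)$. \qed
\end{lemma}

For a fibred knot of genus $g$ the group $\widehat{HFK}$ is supported in $[-g,g]$, and it has dimension one in degrees $\pm g$ by \cite{OS}.

Let $L$ be an oriented null-homologous Legendrian knot in $(Y,\xi)$. We write $EH(L)\in V_{tb(L)}$ for the invariant of the complement of a standard neighbourhood of $L$, so that $EH(S_\pm L)=\sigma_\pm EH(L)$. Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} defined a class $\LL(L)\in HFK^-(-Y,L)$, with image $\widehat\LL(L)\in\widehat{HFK}(-Y,L)$. We collect the properties that we need.

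\begin{theorem}\label{loss}
The following statements hold.
\begin{enumerate}
\item (\cite{LOSS,OSt}.) $\LL(S_-L)=\LL(L)$ and $\LL(S_+L)=U\cdot\LL(L)$.
\item (\cite{LOSS}, Theorem 1.2.) If $c(\xi)=0$, then $U^k\LL(L)=0$ for some $k$.
\item (\cite{LOSS}, Theorem 7.1.) The knot Floer complex of $L_1\#L_2$ is the tensor product over $\F[U]$ of those of $L_1$ and $L_2$, and $\LL(L_1\#L_2)$ is the class of $\LL(L_1)\otimes\LL(L_2)$.
\item (\cite{EVZ}.) $\LL(L)\neq0$ if and only if $\sigma_-^mEH(L)\neq0$ for all $m\geq0$.
\item (\cite{SV}.) $\pi_{tb(L)}EH(L)=\widehat\LL(L)$.
\item (\cite{Ve}; see \cite{OSt} for the degree.) If $L$ is a Legendrian approximation of the connected binding of a genus $g$ open book adapted to $\xi$, then $\widehat\LL(L)$ and $\LL(L)$ are non-zero and have degree $g$.
\end{enumerate}
\end{theorem}

By (1) we can define the invariant $\LL$ of a transverse knot using any Legendrian approximation.

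\subsection{Contact invariants and strong symplectic cobordisms}

In this subsection we extend Theorem \ref{known} from $c^+$ to $c$. The first lemma, which will also produce the manifold $Z$, is an untwisted form of a theorem of Baldwin and Sivek.

\begin{lemma}\label{closure}
A compact contact manifold $(M,\xi)$ with non-empty convex boundary and $EH(\xi)\neq0$ embeds in a closed contact manifold $(Z,\zeta)$ with $c^+(\zeta)\neq0$, and hence with $c(\zeta)\neq0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Novikov field over $\F$, and let $\Lambda_\eta$ denote the local system determined by a curve $\eta$. Baldwin and Sivek \cite{BS} construct a closed contact manifold $(Z_0,\zeta_0)$ containing a copy of $(M,\xi)$, a curve $\eta\subset Z_0\setminus M$, and an injection
$$SFH(-M,-\Gamma)\otimes\Lambda\to HF^+(-Z_0;\Lambda_\eta)$$
which takes $EH(\xi)\otimes1$ to the twisted invariant $c^+(\zeta_0;\Lambda_\eta)$. Thus this invariant is non-zero.

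Choose a Legendrian knot in $Z_0\setminus M$ which is smoothly isotopic to $\eta$, and let $(Z,\zeta)$ be the result of Legendrian surgery on it. We may take $\eta$ to be the push-off of this knot along the surgery framing. The surgery cobordism maps $c^+(\zeta;\Lambda_\eta)$ to $c^+(\zeta_0;\Lambda_\eta)$, up to a unit, so $c^+(\zeta;\Lambda_\eta)\neq0$. Since $\eta$ bounds a disc in $Z$, this class is a unit multiple of $c^+(\zeta)\otimes1$.
\end{proof}

\begin{lemma}\label{sum}
If $X\cob X'$, then $X\#X_0\cob X'\#X_0$ for every closed contact manifold $X_0$.
\end{lemma}

\begin{proof}
Let $(W,\omega)$ be the cobordism. Choose an embedded arc $\gamma$ from $X$ to $X'$ which follows the Liouville vector field near its ends. Let $v$ be a nowhere zero tangent field along $\gamma$ which equals the Liouville field near the ends. On a neighbourhood of $\gamma$ choose a primitive $\beta$ of $\omega$ which agrees with the given Liouville forms near the ends. There is a function $h$, locally constant near the ends, such that $dh=\omega(v,\cdot)-\beta$ at every point of $\gamma$. The Liouville field of $\beta+dh$ has $\gamma$ as a trajectory.

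Therefore the trajectories leaving a small ball $B\subset X$ around the initial point of $\gamma$ all reach $X'$. After adding a piece of the symplectisation of $X'$ to $W$ we can assume that they do so at the same time $T$. Then they sweep out a copy of the piece $[0,T]\times B$ of the symplectisation of $B$.

Take the disjoint union of $W$ with the piece $[0,T]\times X_0$ of the symplectisation of $X_0$, and choose a ball $B_0\subset X_0$. The contact connected sum $B\#B_0$ has a contact form which agrees with the original ones near the boundary. Replacing $[0,T]\times(B\sqcup B_0)$ with $[0,T]\times(B\#B_0)$ gives the required cobordism.
\end{proof}

\begin{prop}\label{obstruction}
If $(Y,\xi)\cob X$ and $X$ is overtwisted, then $c(\xi)=0$.
\end{prop}

\begin{proof}
Suppose $c(\xi)\neq0$. Lemma \ref{closure}, applied to the complement of a Darboux ball, gives a contact manifold $X_0$ such that $c^+(Y\#X_0)\neq0$. By Lemma \ref{sum} we have $Y\#X_0\cob X\#X_0$, which contradicts Theorem \ref{known}.
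\end{proof}

\section{The dual of an open book}

\subsection{Contact structures on mapping tori}

Let $\Sigma$ have genus $g\geq1$ and connected boundary, and let $\phi$ be a diffeomorphism of $\Sigma$ which is the identity near $\partial\Sigma$. On the boundary of the mapping torus of $\phi$ take coordinates $s,t\in\R/\Z$, where $s$ parametrises $\partial\Sigma$ and $t$ is the fibration. The $s$--circles are the longitudes $\lambda$ and the $t$--circles are the meridians $\mu$.

The construction of Thurston and Winkelnkemper gives a contact form on the mapping torus whose differential is positive on the fibres. Near the boundary its kernel is
\begin{equation}\label{model}
\ker(\cos\theta\,dt+\sin\theta\,ds),
\end{equation}
where $\theta$ is a collar coordinate which increases outwards up to a value $\theta_0\in(0,\pi/4)$. For $\vartheta\geq\pi/4$, let $E_\phi(\vartheta)$ be the contact manifold obtained by attaching $T^2\times[\theta_0,\vartheta]$ with the contact structure \eqref{model}. By the uniqueness argument for adapted contact structures \cite{Gi}, it is independent of the choices up to an isotopy fixing the region $\theta\geq\pi/4$. The characteristic foliation of the torus at level $\theta$ has slope $-\tan\theta$. Thus the levels
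$$\frac\pi4,\quad\frac\pi2,\quad\frac{3\pi}4,\quad\pi,\quad\frac{3\pi}2
\qquad\text{have slopes}\qquad -1,\quad\infty,\quad1,\quad0,\quad\infty .$$
When we speak of sutured invariants or of basic slices, we understand that these tori have been perturbed to convex tori with two dividing curves.

Collapsing the meridians in the boundary of $E_\phi(\pi/2)$ gives the contact manifold $(Y,\xi)$ adapted to $(\Sigma,\phi)$, with binding $B$. Collapsing those in the boundary of $E_{\phi^{-1}}(3\pi/2)$ gives a contact manifold $(-Y,\xi^*)$. It is the half Lutz twist described in the introduction, and the collapsed torus is the transverse knot $B^*$.

The solid torus $\{\theta\geq\pi/4\}\subset Y$ is a standard neighbourhood of a Legendrian approximation $L$ of $B$ with $tb(L)=-1$. Likewise $\{\theta\geq3\pi/4\}\subset-Y$ is a standard neighbourhood of a Legendrian approximation $L^*$ of $B^*$ with $tb(L^*)=1$. In both cases, increasing $\theta$ to the next integer slope amounts to a negative stabilisation; see \cite{EH1}. If $M$ is the exterior of $B$, we have the three classes
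$$e=EH(L)\in V_{-1}(M),\qquad \overline e\in V_{-1}(M),\qquad e^*=EH(L^*)\in V_1(-M).$$
Here $\overline e$ is defined like $e$, using the conjugate contact structure $\overline\xi$ and the open book with reversed pages and binding $-B$, which is adapted to $\overline\xi$.

\begin{lemma}\label{extremal}
The extremal summands of $V_{-1}(M)$ and of $V_1(-M)$ have dimension one. Those of $V_{-1}(M)$ are generated by $e$ and $\overline e$, and one of those of $V_1(-M)$ is generated by $e^*$. Moreover $\sigma_+e^*=0$.
\end{lemma}

\begin{proof}
Let $E$ be either $E_\phi(\pi/4)$ or $E_{\phi^{-1}}(3\pi/4)$. Since $\sin\theta>0$ on the collar of $E$, we can rescale the form in \eqref{model} so that the coefficient of $ds$ has positive derivative. Then $E$ has a contact form whose differential is positive on the fibres. Each leaf of the characteristic foliation of $\partial E$ meets $\partial\Sigma$ once. Collapsing these leaves therefore gives a closed contact manifold with an adapted open book whose page is $\Sigma$. Call its binding $B'$.

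The sutures of $E$ are meridians of $B'$, so the sutured Floer homology of $E$ is the knot Floer homology of a fibred knot of genus $g$. Moreover $E$ is the exterior of a Legendrian approximation of $B'$, together with the basic slice to the meridional slope which contains the negative stabilisation slices. By Theorem \ref{loss}(5) and (6), the contact invariant of $E$ generates the summand of degree $g$. For $\overline e$ the same argument applies with $-\Sigma$ in place of $\Sigma$, so $\overline e$ generates the opposite extremal summand.

Finally, the exterior of $L^*$ contains the basic slice $\{\pi/2\leq\theta\leq3\pi/4\}$, with slopes $(\infty,1)$. Its union with the negative stabilisation slice $\{3\pi/4\leq\theta\leq\pi\}$ is tight. Hence its union with the positive one is overtwisted, and $\sigma_+e^*=0$.
\end{proof}

\subsection{The manifolds $D(\phi)$}

We need a knot in an overtwisted manifold whose invariant survives many positive stabilisations. The cabling argument in the next proof is also used by Truong \cite{Tr}.

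\begin{lemma}\label{cable}
For every $g\geq1$ there is a Legendrian knot $J_g$ in an overtwisted sphere $(S^3,\xi_{ot})$ such that $\LL(J_g)$ generates a direct summand $\F[U]/U^b$ of $HFK^-(-S^3,J_g)$ with $b\geq2g$.
\end{lemma}

\begin{proof}
Put $p=2g$, and let $K$ be the $(p,pn+1)$--cable of the figure eight knot for a large $n$. It is fibred; let $G$ be its genus. The open book of the figure eight knot is adapted to an overtwisted contact structure $\xi_{ot}$, and positive cabling does not change the contact structure \cite{BEV}. Let $J_g$ be a Legendrian approximation of the binding $K$.

The module $HFK^-(-S^3,K)$ vanishes above degree $G$ and has dimension one in degree $G$. By Theorem \ref{loss}(6), $\LL(J_g)$ is then one of the generators in any decomposition into cyclic graded modules. By Theorem \ref{loss}(2) the summand it generates is $\F[U]/U^b$ for some finite $b$.

The group $HFK^-(-S^3,K,s)$ is the homology of the level $-s$ of the knot filtration of $\widehat{CF}(-S^3)$, and $U$ is induced by the inclusion of one level in the next. So $b$ is the invariant $b(K)$ of Baldwin and Vela-Vick \cite{BV}. By \cite{BNS}, a fibred knot has $b(K)>1$ if and only if its monodromy is right-veering. This is the case for $K$, since its fractional Dehn twist coefficient is $1/(p(pn+1))>0$ by \cite{KR}, Proposition 4.2.

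For $n$ large, \cite{He1}, Theorem 1.2, shows that the knot Floer homology of $K$ vanishes in all degrees strictly between $G-p$ and $G-1$. By Lemma \ref{order} it does not vanish in degree $G-b$. Hence $b\geq p$.
\end{proof}

\begin{dfn}
Fix $J_g$ for each $g$. We denote by $D(\phi)$ the complement of a standard neighbourhood of $L^*\#J_g$ in $(-Y,\xi^*)\#(S^3,\xi_{ot})$, and we put $T_g=D(\mathrm{id})$.
\end{dfn}

We perform the connected sum and remove the neighbourhood away from $E_{\phi^{-1}}(2\pi/3)$, in a way which does not depend on $\phi$. Then $D(\phi)$ contains $E_{\phi^{-1}}(2\pi/3)$, and replacing this piece with $E_{\mathrm{id}}(2\pi/3)$ turns $D(\phi)$ into $T_g$.

\subsection{Construction of the cobordisms}

The first cobordism is the one which composes monodromies, introduced in \cite{BEV} and \cite{Ba}. We use the local form given to it by Avdek.

\begin{lemma}\label{compose}
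Let $(Y,\xi)$ be adapted to $(\Sigma,\phi)$, and let $(Z,\zeta)$ be a closed contact manifold containing $D(\phi)$. Then Legendrian surgery on a link in $(Y,\xi)\#(Z,\zeta)$ gives a manifold containing $T_g$.
\end{lemma}

\begin{proof}
A page of $Y$ and a fibre of the mapping torus of $\phi^{-1}$ in $Z$ are Liouville hypersurfaces. We can arrange that both are copies of the same Weinstein structure on $\Sigma$, with one $0$--handle and $2g$ $1$--handles. Let $N$ be the Liouville connected sum of $Y$ and $Z$ along them. By \cite{Av}, $N$ is obtained from $Y\sqcup Z$ by attaching a Weinstein $(k+1)$--handle for each $k$--handle of $\Sigma$. Hence it is a Legendrian surgery on a link with $2g$ components in $Y\#Z$.

By definition, $N$ is obtained by replacing a standard neighbourhood of the fibre in $Z$ with the complement of a standard neighbourhood of the page in $Y$. That complement is again a standard neighbourhood of a page, with its two sides identified through $\phi$. So the operation cuts $Z$ along the fibre and reglues it by $\phi$. It replaces $E_{\phi^{-1}}(2\pi/3)$ with $E_{\mathrm{id}}(2\pi/3)$ and changes nothing else.
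\end{proof}

The second cobordism fills $\Sigma\times S^1$ with $\Sigma\times D^2$. It is an instance of the spine removal of Lisi, Van Horn-Morris and Wendl \cite{LVW}, and we describe it as a symplectic cut \cite{Le}.

\begin{prop}\label{cut}
If a closed contact manifold $N$ contains $T_g$, then $N\cob X$ for some overtwisted $X$.
\end{prop}

\begin{proof}
Let $N'$ be the contact manifold obtained from $N$ by removing the interior of $E_{\mathrm{id}}(\pi/2)$ and collapsing the meridians in the resulting boundary. We first construct a cobordism from $N$ to $N'$, and then show that $N'$ is overtwisted.

Translation in $t$ is a free contact circle action on $E=E_{\mathrm{id}}(2\pi/3)$. Its orbits are positively transverse to the contact planes in the interior of $E_{\mathrm{id}}(\pi/2)$. So we can choose a contact form $\alpha$ on $N$, invariant on $E$, such that the function $f=\alpha(\partial_t)$ on $E$ satisfies $1\leq f\leq2$ on $E_{\mathrm{id}}(\pi/4)$, and
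$$\alpha=f\,dt+ds,\qquad f=\cot\theta\qquad\text{for }\ \pi/4\leq\theta\leq2\pi/3.$$
Consider $[1,6]\times N$ with the symplectic form $d(\rho\alpha)$, where $\rho\in[1,6]$. On $[1,6]\times E$ the circle action is Hamiltonian with moment map $\rho f$. Remove the set $\{\rho f>3\}$ and collapse the orbits in $\{\rho f=3\}$. This regular level is disjoint from $\{\rho=1\}$ and from $[1,6]\times\partial E$, and it meets $\{\rho=6\}$ transversely along $\{f=1/2\}$. We obtain a compact connected symplectic manifold $(W,\omega)$ with concave boundary $N$.

In the other boundary component, $E$ is replaced by the solid torus obtained from $\{f\leq1/2\}$ by collapsing the meridians at $f=1/2$. On this solid torus $\omega$ restricts to $6\,df\wedge dt$. Choose a function $h(f)$ with $h'>0$ which equals $f$ near $\partial E$ and $f-1/2$ near $f=1/2$. The form $\alpha'=h(f)\,dt+ds$ is smooth on the solid torus and extends by $\alpha$ to the rest of the boundary component. Since
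$$\alpha'\wedge d\alpha'=h'\,ds\wedge df\wedge dt,\qquad \alpha'\wedge\omega=6\,ds\wedge df\wedge dt,$$
it is a positive contact form, and $\omega$ is positive on its kernel. Taking $h$ as a coordinate identifies this contact manifold with $N'$. Thus $N'$ is a weakly convex boundary of $W$.

Let $Q$ be $T^2\times[\pi/2,3\pi/2]$ with the contact structure \eqref{model} and with the meridians collapsed at both ends. It is the tight $S^1\times S^2$, and it contains $L^*$. By construction $N'$ contains the exterior of $L^*\#J_g$ in $Q\#(S^3,\xi_{ot})$.

The exterior of $L^*$ in $Q$ is a tight solid torus with meridian $\mu$ and two dividing curves of slope $1$. So it is a standard neighbourhood of a Legendrian knot $C$. For any $m$, the exterior of $S_+^mS_-^mC$ is in turn a standard neighbourhood of a Legendrian knot $L_m$. It is the union of the neighbourhood of $L^*$ with $m$ stabilisation slices of each sign, so $L^*=S_+^mS_-^mL_m$. Sliding the stabilisations along the connected sum, we find a Legendrian isotopy
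$$L^*\#J_g\simeq L_m\#S_+^mS_-^mJ_g .$$
The knot $J_g$ is smoothly isotopic to a Legendrian knot which misses an overtwisted disc, and smoothly isotopic Legendrian knots have a common stabilisation \cite{DG}. Hence $S_+^mS_-^mJ_g$ has overtwisted exterior for large $m$. It follows that $L^*\#J_g$ has overtwisted exterior in $Q\#(S^3,\xi_{ot})$, so $N'$ is overtwisted.

It remains to make the cobordism strong. Attach Weinstein $2$--handles to $N'$, away from an overtwisted disc, until the boundary is a rational homology sphere $X$. This boundary is overtwisted and weakly convex \cite{EH2}. Since $\omega$ is exact on $X$, a deformation in a collar makes $X$ strongly convex (\cite{El}, Proposition 4.1).
\end{proof}

\subsection{Computation of the Ozsv\'ath--Szab\'o invariants}

The key observation is that a class killed by positive stabilisations can be destabilised negatively, in the algebraic sense, as many times as we like.

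\begin{lemma}\label{lift}
Let $A_n^k$ be the kernel of $\sigma_+^k:V_n\to V_{n-k}$. Then $\sigma_-(A^k_{n+1})=A^k_n$ for all $n\in\Z$ and $k\geq1$.
\end{lemma}

\begin{proof}
We use Theorem \ref{triangle} and Lemma \ref{relations} throughout. The inclusion $\sigma_-(A^k_{n+1})\subset A^k_n$ holds because $\sigma_+$ and $\sigma_-$ commute. We prove the other one by induction on $k$. For $k=1$ we have
$$A_n^1=\operatorname{im}\iota_n=\sigma_-(\operatorname{im}\iota_{n+1})=\sigma_-(A^1_{n+1}).$$
Let $k>1$ and $v\in A_n^k$. Then $\sigma_+v\in A^{k-1}_{n-1}$, so $\sigma_+v=\sigma_-w$ for some $w\in A_n^{k-1}$. Since
$$\pi_nw=\pi_{n-1}\sigma_-w=\pi_{n-1}\sigma_+v=0,$$
there is $u\in V_{n+1}$ with $\sigma_+u=w$, and clearly $u\in A_{n+1}^k$. Now
$$\sigma_+(v-\sigma_-u)=\sigma_-w-\sigma_-w=0.$$
By the case $k=1$ we have $v-\sigma_-u=\sigma_-u'$ with $u'\in A^1_{n+1}$. Hence $v=\sigma_-(u+u')$ and $u+u'\in A^k_{n+1}$.
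\end{proof}

\begin{prop}\label{mirror}
If $c(\xi)=0$, then $\LL(L^*)\neq0$.
\end{prop}

\begin{proof}
By Theorem \ref{loss}(1) and (2) we have $\LL(S_+^kL)=0$ for some $k\geq1$. By Theorem \ref{loss}(4) there is then an $m$ with $\sigma_+^k\sigma_-^me=0$. On the other hand $\sigma_-^me\neq0$, by Theorem \ref{loss}(4) and (6).

Fix $j\geq1$. Applying Lemma \ref{lift} $m+j$ times, we find $v\in V_{j-1}(M)$ such that
$$\sigma_-^me=\sigma_-^m(\sigma_-^jv).$$
Since $\sigma_-$ is homogeneous, we can assume that $\sigma_-^jv$ is homogeneous of the same degree as $e$. It is non-zero, so it equals $e$ by Lemma \ref{extremal}.

By Ghiggini's conjugation theorem (\cite{Gh}, Theorem 2.10) we also have $c(\overline\xi)=0$, so the same argument applies to $\overline e$. Thus each of $e$ and $\overline e$ is in the image of one of the maps $\sigma_\pm^j:V_{j-1}(M)\to V_{-1}(M)$.

By Lemma \ref{extremal} there is $x\in\{e,\overline e\}$ with $\langle x,e^*\rangle=1$. Write $x=\Phi(y)$, where $\Phi$ is $\sigma_+^j$ or $\sigma_-^j$, and let $\Phi^\vee$ be the transpose of $\Phi$. Then
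$$\langle y,\Phi^\vee e^*\rangle=\langle x,e^*\rangle=1.$$
By Theorem \ref{transpose}, $\Phi^\vee$ is $\sigma_+^j$ or $\sigma_-^j$. The first case is excluded because $\sigma_+e^*=0$. So $\sigma_-^je^*\neq0$ for every $j$, and Theorem \ref{loss}(4) gives $\LL(L^*)\neq0$.
\end{proof}

\begin{lemma}\label{tensor}
If $\LL(L^*)\neq0$, then $EH(D(\phi))\neq0$.
\end{lemma}

\begin{proof}
Put $H=HFK^-(Y,L^*)$. The class $\LL(L^*)$ is torsion, because $\xi^*$ is overtwisted. If it were equal to $U^{2g}z$, then $z$ would be torsion too, and Lemma \ref{order} would give $\LL(L^*)=0$. Hence $\LL(L^*)\notin U^{2g}H$.

By Lemma \ref{cable}, $H\otimes_{\F[U]}HFK^-(-S^3,J_g)$ has a direct summand $H/U^bH$ with $b\geq2g$, and $\LL(L^*)\otimes\LL(J_g)$ is the class of $\LL(L^*)$ in this summand. So it is non-zero. Over the principal ideal domain $\F[U]$ the K\"unneth map is injective, and therefore $\LL(L^*\#J_g)\neq0$ by Theorem \ref{loss}(3). We conclude by Theorem \ref{loss}(4).
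\end{proof}

We also recall that the contact invariant of a connected sum is the tensor product of the invariants of the summands; see \cite{He2}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1), and choose an adapted open book $(\Sigma,\phi)$ with connected binding and genus $g\geq1$. By Proposition \ref{mirror} and Lemma \ref{tensor} we have $EH(D(\phi))\neq0$. By Lemma \ref{closure}, $D(\phi)$ embeds in a closed contact manifold $(Z,\zeta)$ with $c(\zeta)\neq0$. Lemma \ref{compose} now gives (2).

Legendrian surgery is realised by a strong symplectic cobordism, so (2) implies (3) by Proposition \ref{cut}. Finally, (3) gives $c(\xi)\otimes c(\zeta)=0$ by Proposition \ref{obstruction}, and therefore $c(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Since $\LL(B^*)=\LL(L^*)$, Proposition \ref{mirror} and Lemma \ref{tensor} show that (1) implies (2) and that (2) implies (3). If (3) holds, embed $D(\phi)$ in a closed $(Z,\zeta)$ with $c(\zeta)\neq0$. By Lemma \ref{compose}, condition (2) of Theorem \ref{main} is satisfied, so $c(\xi)=0$.
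\end{proof}

\begin{cor}\label{maximal}
The closed contact $3$--manifolds with non-zero Ozsv\'ath--Szab\'o invariant form a stable class which is contained in no other stable class.
\end{cor}

\begin{proof}
These manifolds are tight, and their class is closed under connected sum. Suppose that $X\cob X'$ and $c(X')=0$. Choose $Z$ for $X'$ as in Theorem \ref{main}(3). By Lemma \ref{sum} we have $X\#Z\cob X'\#Z$, so $X$ satisfies (3) as well, and $c(X)=0$. This proves that the class is stable.

A strictly larger stable class would contain some $Y$ with $c(Y)=0$, together with the manifold $Z$ given by Theorem \ref{main}(3). It would then contain $Y\#Z$, and hence an overtwisted manifold, which is impossible.
\end{proof}

\section{A remark on other versions of the invariant}

The manifold $Z$ which we construct satisfies $c^+(\zeta)\neq0$, but $c(\xi)$ cannot be replaced by $c^+(\xi)$ in condition (1) of Theorem \ref{main}. Indeed Cavallo and Matkovi\v c \cite{CM2} have found contact structures with $c(\xi)\neq0$ and $c^+(\xi)=0$. By Theorem \ref{main}, no connected sum of one of these with a manifold of non-zero invariant is strongly cobordant to an overtwisted manifold. The geometry of cobordisms therefore singles out the original invariant in $\widehat{HF}$.

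The manifolds $D(\phi)$ and the two cobordisms do not involve the coefficient ring, and Lemma \ref{lift} is formal. It is natural to expect that Theorem \ref{main} holds over every field, with the invariants of $Y$ and $Z$ taken over the same field. We have not proved this, since we use the results quoted in Section 2 only in characteristic two.

\begin{thebibliography}{99}

\bibitem{Av} R. Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. \textbf{19} (2021).

\bibitem{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012).

\bibitem{Ba} J. Baldwin, \emph{Contact monoids and Stein cobordisms}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{BNS} J. Baldwin, Y. Ni and S. Sivek, \emph{Floer homology and right-veering monodromy}, J. Reine Angew. Math. \textbf{818} (2025).

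\bibitem{BS} J. Baldwin and S. Sivek, \emph{On the equivalence of contact invariants in sutured Floer homology theories}, Geom. Topol. \textbf{25} (2021).

\bibitem{BV} J. Baldwin and D. S. Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem{CM1} A. Cavallo and I. Matkovi\v c, \emph{Legendrian invariants and half Giroux torsion}, arXiv:2310.07593.

\bibitem{CM2} A. Cavallo and I. Matkovi\v c, \emph{The hat and plus version of the Heegaard Floer contact invariant are not equivalent}, arXiv:2604.28170.

\bibitem{CGH} V. Colin, P. Ghiggini and K. Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology}, I--III, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{139} (2024).

\bibitem{DG} F. Ding and H. Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. \textbf{2} (2009).

\bibitem{Ec} M. Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. \textbf{20} (2020).

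\bibitem{El} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004).

\bibitem{EH1} J. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001).

\bibitem{EH2} J. Etnyre and K. Honda, \emph{Tight contact structures with no symplectic fillings}, Invent. Math. \textbf{148} (2002).

\bibitem{EVZ} J. Etnyre, D. S. Vela-Vick and R. Zarev, \emph{Sutured Floer homology and invariants of Legendrian and transverse knots}, Geom. Topol. \textbf{21} (2017).

\bibitem{Ga} D. Gay, \emph{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. \textbf{10} (2006).

\bibitem{Gh} P. Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006).

\bibitem{GHV} P. Ghiggini, K. Honda and J. Van Horn-Morris, \emph{The vanishing of the contact invariant in the presence of torsion}, arXiv:0706.1602.

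\bibitem{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Vol. II, Beijing, 2002.

\bibitem{He1} M. Hedden, \emph{On knot Floer homology and cabling}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem{He2} M. Hedden, \emph{An Ozsv\'ath--Szab\'o Floer homology invariant of knots in a contact manifold}, Adv. Math. \textbf{219} (2008).

\bibitem{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{HKM1} K. Honda, W. Kazez and G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009).

\bibitem{HKM2} K. Honda, W. Kazez and G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{JZ} A. Juh\'asz and I. Zemke, \emph{Contact handles, duality, and sutured Floer homology}, Geom. Topol. \textbf{24} (2020).

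\bibitem{KR} W. Kazez and R. Roberts, \emph{Fractional Dehn twists in knot theory and contact topology}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{LS} R. Leigon and F. Salmoiraghi, \emph{Equivalence of contact gluing maps in sutured Floer homology}, arXiv:2005.04827.

\bibitem{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{LOSS} P. Lisca, P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. \textbf{11} (2009).

\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I: geometric constructions}, arXiv:1810.12017.

\bibitem{Ma} P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'ath--Szab\'o contact invariants}, Math. Ann. \textbf{353} (2012).

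\bibitem{MV} H. Min and K. Varvarezos, \emph{Bordered contact invariants and half Giroux torsion}, arXiv:2506.14050.

\bibitem{OSt} P. Ozsv\'ath and A. Stipsicz, \emph{Contact surgeries and the transverse invariant in knot Floer homology}, J. Inst. Math. Jussieu \textbf{9} (2010).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005).

\bibitem{SV} A. Stipsicz and V. V\'ertesi, \emph{On invariants for Legendrian knots}, Pacific J. Math. \textbf{239} (2009).

\bibitem{Ta} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology}, I--V, Geom. Topol. \textbf{14} (2010).

\bibitem{Tr} L. Truong, \emph{On the Upsilon invariant and the Baldwin--Vela-Vick $b$-invariant of fibered knots}, arXiv:2610.33280.

\bibitem{Ve} D. S. Vela-Vick, \emph{On the transverse invariant for bindings of open books}, J. Differential Geom. \textbf{88} (2011).

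\bibitem{We1} C. Wendl, \emph{A hierarchy of local symplectic filling obstructions for contact $3$-manifolds}, Duke Math. J. \textbf{162} (2013).

\bibitem{We2} C. Wendl, \emph{Non-exact symplectic cobordisms between contact $3$-manifolds}, J. Differential Geom. \textbf{95} (2013).

\end{thebibliography}

\end{document}
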